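\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[CM twists with a given $\ell$-adic image]{A short proof of the classification of CM twists with a given $\ell$-adic Galois image}
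\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 11G05, Secondary: 11G15, 11F80.}

\begin{document}

\begin{abstract}
Gonz\'alez-Jim\'enez, Lozano-Robledo and York found the $\ell$-adic Galois images of all elliptic curves over $\Q(j)$ with complex multiplication by an order of class number at most two, together with the twists that attain each image. We give a short proof of their result which uses no earlier classification of images, no division fields and no computer. Hilbert's Theorem 90 attaches one Kummer class to each candidate image, and this class is read off from the discriminant of the curve, the sign of $c_6$, and a few point counts.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve $E$ over a number field $F$ gives rise, for each prime $\ell$, to a representation
$$\rho_E\colon \Gal(\overline F/F)\to \Aut(T_\ell E)\cong \GL(2,\Z_\ell).$$
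We write $G_E$ for its image, taken up to conjugacy. Deciding which groups occur, and for which curves, is part of Mazur's Program B \cite{Mazur}.

Suppose that $E$ has complex multiplication by an order $\OO$ and that $F=\Q(j(E))$. Zywina \cite{Zywina} found the images modulo $\ell$ when $F=\Q$. Lozano-Robledo \cite{LR} listed the candidates for $G_E$ in general, and Rouse, Sutherland and Zureick-Brown \cite[\S 12]{RSZB} gave an algorithm that computes $G_E$ for a given curve. Gonz\'alez-Jim\'enez, Lozano-Robledo and York \cite{GLY} then decided, for class numbers $1$ and $2$, which candidates occur and for which twists. Their proof combines the three works just cited with explicit $8$- and $9$-division fields and with machine computations of Galois images. The recent work \cite{LRY} on adelic images builds on their tables, and we know of no other proof.

The purpose of this article is to deduce the classification of \cite{GLY} directly from the main theorem of complex multiplication. Let $D$ be the discriminant of $\OO$, let $\OO_\ell=\OO\otimes\Z_\ell$, and put
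$$\mu=\OO^\times,\qquad w=|\mu|,\qquad \varpi=\sqrt D/2,\qquad \cC=\OO_\ell^\times,\qquad c(x)=-\bar x,\qquad \cN=\langle \cC,c\rangle .$$
Here $\cC$ acts on $\OO_\ell\cong\Z_\ell^2$ by multiplication, so $\cN\subseteq\GL(2,\Z_\ell)$. Angle brackets denote the closed subgroup generated, and $\mu_m$ is the group of $m$th roots of unity. The twists of $E$ are the curves $E^t$ with $t\in F^\times/F^{\times w}$ (see Section \ref{sec-twists}). For $D\neq-3,-4$, let $\mathcal U(D,\ell)$ consist of the following subgroups of $\cC$:
$$
\begin{array}{ll}
U_\square=\{x+y\varpi : x\in\Z_\ell^{\times2},\ y\in\Z_\ell\} & \text{if } \ell\equiv3\bmod 4 \text{ and } \ell\mid D,\\[2pt]
U_5^{\pm}=\langle 5,\pm(1+\varpi)\rangle & \text{if } \ell=2 \text{ and } D\equiv0\bmod 16,\\[2pt]
U_3^{\pm}=\langle 3,\pm(1+\varpi)\rangle & \text{if } \ell=2 \text{ and } D\equiv0 \text{ or } -8\bmod 32.
\end{array}
$$
When none of these conditions holds, $\mathcal U(D,\ell)$ is empty.

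\begin{theorem}\label{thm-main}
Let $\OO$ have class number $1$ or $2$, with $D\neq-3,-4$, and let $\ell$ be a prime. If $\mathcal U(D,\ell)$ is empty, every twist has image $\cN$. Otherwise let $E$ be the curve in Table \ref{tab-models}, and for $U\in\mathcal U(D,\ell)$ let $\alpha_U$ be the element given in Table \ref{tab-odd} or Table \ref{tab-two}. Then
$$
G_{E^t}=\begin{cases}
\langle U,c\rangle & \text{if } t\in \alpha_U F^{\times2} \text{ for some } U\in\mathcal U(D,\ell),\\
\langle U,-c\rangle & \text{if } t\in D\alpha_U F^{\times2} \text{ for some } U\in\mathcal U(D,\ell),\\
\cN & \text{otherwise.}
\end{cases}
$$
The groups $\langle U,\pm c\rangle$ have index $2$ in $\cN$ and are pairwise non-conjugate in $\GL(2,\Z_\ell)$.
\end{theorem}

\begin{theorem}\label{thm-special}
Let $E^t$ be $y^2=x^3+tx$ if $D=-4$, and $y^2=x^3+16t$ if $D=-3$, where $t\in\Q^\times$.
\begin{enumerate}
\item For $(D,\ell)=(-4,2)$ let $S=\{\pm1,\pm2,\pm4,\pm8\}$, and for $(D,\ell)=(-3,3)$ let $S=\{1,-3,9,-27,81,-243\}$. Let $m$ be the largest divisor of $w$ such that $t\in d\,\Q^{\times m}$ for some $d\in S$. Then $G_{E^t}=\mu_{w/m}G_d$, with $G_d$ as in Table \ref{tab-special}, and this group has index $m$ in $\cN$. Exactly $13$ and $12$ conjugacy classes arise, respectively.
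\item If $D=-4$ and $\ell\neq2$, then $G_{E^t}=\cN$.
\item Let $D=-3$ and $\ell\neq3$, and put $e=(\ell^2-1)/3$. If $3\nmid e$ and $\ell^et$ is a cube, then $G_{E^t}=\langle\Z_\ell^\times\cC^3,c\rangle$, which has index $3$ in $\cN$. Otherwise $G_{E^t}=\cN$.
\end{enumerate}
\end{theorem}

These two statements are the classification of \cite{GLY}; Section \ref{sec-tables} translates the notation. We do not rederive the descriptions of division fields obtained along the way in \cite{GLY}, since they are no longer needed.

The proof has three steps.
\begin{enumerate}
\item Complex multiplication gives $\mu G_E=\cN$, and the subgroups $G$ with $\mu G=\cN$ are easy to list.
\item If such a $G$ has index $m$, the twists with image inside a conjugate of $G$ form exactly one coset $\alpha F^{\times m}$. So it is known in advance that every candidate occurs.
\item The class $\alpha$ is determined by its local behaviour: ramification, signs at the real places, and a few Frobenius elements.
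\end{enumerate}

\begin{example}
Let $D=-91$ and $\ell=7$, so that $F=\Q(a)$ with $a^2=a+3$. The curve
$$E\colon y^2+y=x^3+(84a-182)x+539a-1213$$
has discriminant $7^3$ times a unit, so $\alpha$ is unramified outside $7$. From the signs of $c_6=-216\cdot539\,(4a-9)$, Lemma \ref{lem-real} shows that $\alpha$ is totally negative. The only such class is $-7$. Hence $E^{-7}$ has image $\langle U_\square,c\rangle$, the curve $E$ has image $\langle U_\square,-c\rangle$, and all other twists have image $\cN$.
\end{example}

\begin{example}
Let $D=-88$ and $\ell=2$. In \cite{GLY} four proper subgroups remain as candidates and are excluded by computing images of twists. Here $\mathcal U(-88,2)$ is empty because $-88\equiv 8\bmod 32$, so there is nothing to compute.
\end{example}

Several of the ingredients are known. The equality $\mu G_E=\cN$ is classical; see \cite{Stevenhagen,BC,LR}. The groups themselves were first listed in \cite{LR}. Twisting a CM curve to make a division field as small as possible appears in \cite{BC} and \cite[\S5]{CP}, and step (2) is a version of this idea over $\Q(j)$. The use of ramification to confine $\alpha$ to a finite set is taken from \cite{GLY}. Complex conjugation is analysed in \cite{LR,LRY}, and the sign of $c_6$ enters Gross's normalisation of his curves $A(p)$ \cite{Gross}. What we add is the combination of step (2) with local rules, which removes the need to compute the image of any curve directly.

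\subsection{Structure of the article}
Section \ref{sec-prelim} contains the general results, which hold for every class number. Class numbers $1$ and $2$ are treated in Sections \ref{sec-h1} and \ref{sec-h2}, and the tables are in Section \ref{sec-tables}.

\subsection{Computations}
We take as known the list of the $42$ orders of class number at most $2$, their singular moduli \cite{Berwick}, and the class numbers and units of the real quadratic fields involved. The reference curves are those chosen in \cite{GLY}. The remaining arithmetic can be done by hand. It consists of the discriminant and the signs of $c_6$ for each reference curve, nineteen point counts over fields with at most $59$ elements, and four points of order $3$. All of these data are recorded in the tables.

\section{Preliminaries}\label{sec-prelim}

In this section $\OO$ is any order in an imaginary quadratic field $K$, and $E$ is a curve over $F=\Q(j(E))$ with CM by $\OO$. We identify $\OO\subset\overline F$ with $\End(E)$ through the action on the invariant differential. The period lattice of $E$ is homothetic to an invertible $\OO$-ideal, so $T_\ell E$ is free of rank one over $\OO_\ell$. A Galois element acts on it linearly if it fixes $K$, and conjugate-linearly otherwise. Choosing a generator therefore gives $G_E\subseteq\cN=\cC\cup\cC c$, and another choice conjugates $\rho_E$ inside $\cN$. Since $F$ has a real embedding, $K\not\subseteq F$, and so $G_E\not\subseteq\cC$. The elements of $\cC c$ have trace zero. By a \emph{norm} we mean an element $x\bar x$ with $x\in\cC$.

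\subsection{The possible images}
We use the main theorem of complex multiplication in the following form.

\begin{theorem}[{\cite[Theorem 5.4]{Shimura}}]\label{thm-cm}
Let $\xi\colon\CC/\mathfrak a\to E(\CC)$ be an isomorphism, where $\mathfrak a\subset K$ is a lattice. Let $s$ be an idele of $K$, and let $\sigma\in\Aut(\CC/K)$ act on $K^{\mathrm{ab}}$ as the Artin symbol of $s$. Then there is an isomorphism $\xi'\colon\CC/s^{-1}\mathfrak a\to E^\sigma(\CC)$ with $\xi(z)^\sigma=\xi'(s^{-1}z)$ for all $z\in K/\mathfrak a$.
\end{theorem}

Call a closed subgroup $G\subseteq\cN$ \emph{admissible} if $\mu G=\cN$.

\begin{corollary}\label{cor-adm}
The group $G_E$ is admissible.
\end{corollary}

\begin{proof}
Given $x\in\cC$, let $s$ be $x^{-1}$ at $\ell$ and $1$ elsewhere. Then $s^{-1}\mathfrak a=\mathfrak a$, so $\sigma$ fixes $j(E)$, and hence $E^\sigma=E$. Thus $\xi'=\zeta\xi$ with $\zeta\in\mu$, and $\rho_E(\sigma)=\zeta x$. So $\mu G_E$ contains $\cC$, and we have seen that $G_E\not\subseteq\cC$.
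\end{proof}

\begin{lemma}\label{lem-adm}
\begin{enumerate}
\item The admissible groups are the groups $G=\langle U,\zeta c\rangle$, where $\zeta\in\mu$ and $U\subseteq\cC$ is a closed subgroup that contains all norms and satisfies $\mu U=\cC$. We have $G\cap\cC=U$. The index $m=[\cN:G]$ divides $w$, and $\mu\cap G=\mu_{w/m}$.
\item For fixed $U$, these groups form one conjugacy class in $\cN$ if $m$ is odd. If $m$ is even they form two, according to whether $\zeta$ is a square in $\mu$. Different $U$ give non-conjugate groups.
\item Admissible groups that are conjugate in $\GL(2,\Z_\ell)$ are conjugate in $\cN$.
\item If $\ell\nmid D$, then $U\supseteq\Z_\ell^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G$ be admissible and put $U=G\cap\cC$. Then $\mu U=\cC$, the group $G$ contains some $\zeta c$, and $m=[\mu:\mu\cap G]$. Conjugation by $\zeta c$ acts on $\cC$ as $x\mapsto\bar x$, so $x\bar x\in U$ for $x\in U$. Since roots of unity have norm $1$, these are all the norms. Conversely, a group $U$ that contains the norms is stable under $x\mapsto\bar x=(x\bar x)/x$. As $(\zeta c)^2=1$, the set $U\cup U\zeta c$ is then an admissible group.

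(2) The group $U$ is normal in $\cN$. In $\cN/U$ the element $c$ inverts the cyclic group $\cC/U\cong\mu/\mu_{w/m}$, so this is the usual description of the classes of reflections in a dihedral group.

(3) Every open subgroup of $\cC$ spans $K\otimes\Q_\ell$. A matrix that conjugates one open subgroup of $\cN$ to another therefore normalises this algebra. It is thus a linear or conjugate-linear automorphism of $\OO_\ell$, that is, an element of $\cN$.

(4) Here $\OO_\ell$ is $\Z_\ell\times\Z_\ell$ or the unramified quadratic extension of $\Z_\ell$, so every element of $\Z_\ell^\times$ is a norm.
\end{proof}

\begin{lemma}\label{lem-units}
If $\varpi^2=-n$ with $n$ even, then $\Z_2[\varpi]^\times=\Z_2^\times\times\langle1+\varpi\rangle$, and $\langle 1+\varpi\rangle\cong\Z_2$.
\end{lemma}

\begin{proof}
The units are the elements $x+y\varpi$ with $x$ odd. Those with $2^k\mid y$ form a subgroup $C_k$. We have $[C_k:C_{k+1}]=2$ and $\bigcap_k C_k=\Z_2^\times$. Squaring replaces $y$ by $2xy$, so $(1+\varpi)^{2^k}$ lies in $C_k$ but not in $C_{k+1}$.
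\end{proof}

\begin{lemma}\label{lem-list}
If $D\neq-3,-4$, the proper admissible groups are the groups $\langle U,\pm c\rangle$ with $U\in\mathcal U(D,\ell)$.
\end{lemma}

\begin{proof}
Since $\mu=\{\pm1\}$, we must find the subgroups $U$ of index $2$ in $\cC$ that contain the norms but not $-1$. There are none if $\ell\nmid D$, by Lemma \ref{lem-adm}(4). If $\ell\mid D$, then $\OO_\ell=\Z_\ell[\varpi]$.

For odd $\ell\mid D$, the map $x+y\varpi\mapsto x \bmod \ell$ sends $\cC$ onto $\F_\ell^\times$ with pro-$\ell$ kernel. The only subgroup of index $2$ is thus the preimage of the squares. It contains the norms, and it omits $-1$ exactly when $\ell\equiv3\bmod4$.

Now let $\ell=2$ and $D=-4n$. If $n$ is odd, then $\varpi$ is a unit and $-1=\varpi^2/(\varpi\bar\varpi)$ would lie in $U$. Let $n$ be even. By Lemma \ref{lem-units}, the subgroups of index $2$ that omit $-1$ are $\langle g,\pm(1+\varpi)\rangle$ with $g=3$ or $5$, and the norms are generated by $\Z_2^{\times2}$ and $1+n$. Finally, $1+n\in\langle5\rangle$ if and only if $4\mid n$, and $1+n\in\langle3\rangle$ if and only if $n\equiv0$ or $2\bmod8$.
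\end{proof}

\subsection{Twists}\label{sec-twists}
Write $E$ as $y^2=x^3+a_4x+a_6$. For $t\in F^\times$ choose $r$ with $r^w=t$, and let $E^t$ be the curve $y^2=x^3+r^4a_4x+r^6a_6$. As $t$ runs over $F^\times/F^{\times w}$, this gives each curve over $F$ with invariant $j(E)$ exactly once \cite[X.5.4]{Sil1}. We identify Tate modules by the isomorphism $(x,y)\mapsto(r^2x,r^3y)$. The automorphism $(x,y)\mapsto(\zeta^2x,\zeta^3y)$ multiplies $dx/y$ by $\zeta^{-1}$, so
\begin{equation}\label{eq-twist}
\rho_{E^t}(\sigma)=\frac{r}{\sigma r}\,\rho_E(\sigma).
\end{equation}
Replacing $r$ by $\zeta r$ conjugates this representation by $\zeta$.

\begin{proposition}\label{prop-key}
Let $G$ be admissible of index $m$. There is a unique class $\alpha_G\in F^\times/F^{\times m}$ such that
$$G_{E^t}\text{ lies in an $\cN$-conjugate of }G\quad\Longleftrightarrow\quad t\in\alpha_GF^{\times m}.$$
Some $m$th root of $\alpha_G$ generates an extension of $F$ that is unramified at every prime $\fp\nmid\ell$ of good reduction for $E$.
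\end{proposition}

\begin{proof}
Write $g\in\cN$ as $\zeta h$ with $\zeta\in\mu$ and $h\in G$, and put $\theta(g)=\zeta^{w/m}\in\mu_m$. This is well defined because $\mu\cap G=\mu_{w/m}$. It is a crossed homomorphism for the conjugation action of $\cN$ on $\mu_m$, and $\theta^{-1}(1)=G$. Since $\rho_E(\sigma)$ acts on $\mu$ as $\sigma$ does, Hilbert's Theorem 90 gives $\beta\in\overline F^\times$ with
\begin{equation}\label{eq-theta}
\theta(\rho_E(\sigma))=\sigma\beta/\beta,\qquad \alpha_G:=\beta^m\in F^\times .
\end{equation}
By \eqref{eq-twist}, $\theta(\rho_{E^t}(\sigma))=\sigma\gamma/\gamma$ with $\gamma=\beta/r^{w/m}$. So $\rho_{E^t}$ takes values in $G$ if and only if $\gamma\in F$.

Now let $r$ run over the $w$th roots of $t$. Then $\gamma$ runs over all $m$th roots of $\alpha_G/t$, and $\rho_{E^t}$ runs over its $\mu$-conjugates. As $\cN=\mu G$, every conjugate of $G$ is a $\mu$-conjugate. This proves the equivalence, which also determines the class. The last assertion holds because $\beta\in F(E[\ell^\infty])$.
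\end{proof}

If $m=w$, then $G$ contains no smaller admissible group, so Corollary \ref{cor-adm} shows that $G$ is the image of $E^{\alpha_G}$ and of no other twist. With Lemmas \ref{lem-adm} and \ref{lem-list} we obtain the following, for every class number.

\begin{corollary}\label{cor-count}
Let $D\neq-3,-4$. The groups $\langle U,\pm c\rangle$ with $U\in\mathcal U(D,\ell)$ are pairwise non-conjugate, and each is the image of exactly one twist of $E$. Every other twist has image $\cN$. \qed
\end{corollary}

\subsection{Real places}\label{sec-real}
Let $j(E)\neq1728$, let $v$ be a real place of $F$, and let $\Lambda$ be the period lattice of $E$ at $v$. It is stable under complex conjugation. Choose generators of $\Lambda\cap\R$ and $\Lambda\cap i\R$, and call them $\Omega$ and $\Omega'$ in the order, and with the signs, for which $\Omega'/\Omega=ih$ with $h\geq1$. Since $2\Lambda\subseteq\Z\Omega+\Z\Omega'$, we have
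$$\Lambda=\Omega(\Z+\Z\tau),\qquad \tau=ih\quad\text{or}\quad\tau=(1+ih)/2 .$$
For a lattice of either shape, $j=1728$ is equivalent to $i\Lambda=\Lambda$, hence to $h=1$. So $h>1$. The primitive equation of $\tau$ is therefore
\begin{equation}\label{eq-forms}
A\tau^2+C=0\ \text{ with } 0<A<C,\qquad\text{or}\qquad A\tau^2-A\tau+C=0\ \text{ with } 0<A<\sqrt{|D|},
\end{equation}
and $\OO=\Z[A\tau]$. For $D=-3$ this forces $A=1$. For $D\neq-3$, two conjugation-stable lattices with the same $j$-invariant differ by a real or purely imaginary factor, so $\tau$ depends only on the homothety class of $\Lambda$. In particular $A=1$ for the class of $\OO$.

\begin{lemma}\label{lem-real}
The image under $\rho_E$ of a complex conjugation at $v$ is conjugate in $\cN$ to $s_vc$, where
$$
s_v=\begin{cases}
-\sgn_v c_6(E) & \text{if } \ell\nmid A,\\
+\sgn_v c_6(E) & \text{if } \ell\mid A,\text{ provided that $\ell$ is odd or } \tau=ih.
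\end{cases}
$$
\end{lemma}

\begin{proof}
We have $c_6=(2\pi/\Omega)^6E_6(\tau)$, where $E_6$ is the normalised Eisenstein series. On each of the two half-lines $h>1$, the function $E_6$ is real, has no zero (as $j\neq1728$ there), and tends to $1$. So it is positive, and $\overline\Omega=\sgn_v(c_6)\,\Omega$. Consequently $\overline{\Omega'}=-\sgn_v(c_6)\,\Omega'$.

If $\ell\nmid A$, then $\Omega$ generates $T_\ell E=\Lambda\otimes\Z_\ell$ over $\OO_\ell$. In the second case $\Omega$ is not a generator, while $\{\Omega,\Omega'\}$ is a $\Z_\ell$-basis. The ring $\OO_\ell$ is then local, because $\ell\mid D$, and so $\Omega'$ is a generator. Finally, a conjugate-linear map that multiplies a generator by $\eta=\pm1$ is $x\mapsto\eta\bar x$, which is $-\eta c$.
\end{proof}

\subsection{Local rules}
Let $D\neq-3,-4$ and $U\in\mathcal U(D,\ell)$. Write $\alpha_U$ for the class attached to $\langle U,c\rangle$, and $\theta\colon\cN\to\{\pm1\}$ for the character with kernel $\langle U,c\rangle$. By \eqref{eq-theta}, $\theta\circ\rho_E$ is the character of $F(\sqrt{\alpha_U})/F$.

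\begin{proposition}\label{prop-local}
The class attached to $\langle U,-c\rangle$ is $D\alpha_U$. Moreover:
\begin{enumerate}
\item $F(\sqrt{\alpha_U})/F$ is unramified at the primes $\fp\nmid\ell$ of good reduction.
\item At a real place $v$, the sign of $\alpha_U$ is $s_v$.
\item Let $\ell=2$, and let $\fp\nmid2$ be a prime of good reduction at which the Frobenius trace $a_\fp$ is non-zero. Suppose that $\pi\in\OO$ has trace $a_\fp$ and norm $N\fp$, and that $\alpha_U$ is a unit at $\fp$. Then $\left(\frac{\alpha_U}{\fp}\right)=\theta(\pi)$.
\item Let $\ell=3$, and let $P$ be a point of order $3$ with $x_0=x(P)\in F$. Then $\alpha_U$ is the class of $4x_0^3+b_2x_0^2+2b_4x_0+b_6$, where the $b_i$ are the usual quantities attached to the equation of $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
The characters with kernels $\langle U,c\rangle$ and $\langle U,-c\rangle$ differ by the character of $\cN/\cC$, which cuts out $F(\sqrt D)$. Part (1) is contained in Proposition \ref{prop-key}, and (2) holds because $\theta(s_vc)=s_v$.

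In (3), Frobenius has non-zero trace, so it lies in $\cC$. Its trace and norm show that it equals $\pi$ or $\bar\pi$, and $\theta(\bar\pi)=\theta(\pi)$.

In (4), the line spanned by $P$ is stable under $\pm G_E=\cN$. The only line of $E[3]=\OO_3/3\OO_3$ that is stable under $1+\varpi$ is the one spanned by $\varpi$. On this line $x+y\varpi$ acts as $x$ and $c$ acts trivially, so $\cN$ acts through $\theta$. Hence $F(\sqrt{\alpha_U})=F(P)$, and the stated element equals $(2y(P)+a_1x_0+a_3)^2$.
\end{proof}

By Corollary \ref{cor-count} and Proposition \ref{prop-local}, Theorem \ref{thm-main} is reduced to checking the tabulated values of $\alpha_U$.

\section{Orders of class number $1$}\label{sec-h1}

Here $F=\Q$, and $A=1$ at the real place.

\subsection{The case $D\neq-3,-4$}
All eleven curves over $\Q$ in Table \ref{tab-models} have $c_6<0$. So $\alpha_U>0$ in every case.

Let $\ell$ be odd. If $D\neq-12$, the discriminant of the curve is a power of $\ell$ up to sign. Then $\alpha_U\in\{1,-\ell\}$ by Proposition \ref{prop-local}(1), and so $\alpha_U=1$. If $D=-12$, the curve has the rational point $(3,2)$ of order $3$, and again $\alpha_U=1$.

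Let $\ell=2$, so that $D=-4n$ with $n=2$ or $4$. The discriminant is $2^9$, so $\alpha_U\in\{1,2\}$. Modulo the prime $n+1$ the curve has $n+4$ points (Table \ref{tab-counts}), which gives $\pi=-(1+\varpi)$. Now $\theta(\pi)=-1$ for $U=U_g^+$ and $\theta(\pi)=1$ for $U=U_g^-$. Since $2$ is a non-residue modulo $3$ and $5$, we get $\alpha_U=2$ in the first case and $\alpha_U=1$ in the second.

\subsection{The cases $(D,\ell)=(-4,2)$ and $(-3,3)$}\label{sec-wild}
We prove Theorem \ref{thm-special}(1). Let $\omega=(-1+\sqrt{-3})/2$, and put
$$(g,\gamma,p)=(5,\,1+2i,\,5)\ \text{ if } D=-4,\qquad (g,\gamma,p)=(4,\,1+3\omega,\,7)\ \text{ if } D=-3.$$
In both cases $\cC=\mu\times\langle g\rangle\times\langle\gamma\rangle$, and the group of norms is $\langle g\rangle$. For $D=-4$ the decomposition follows from Lemma \ref{lem-units}, applied to the subgroup $\Z_2[2i]^\times$ of index $2$. For $D=-3$ we have $\cC=\mu\times(1+3\OO_3)$, and the logarithms of $4$ and $1+3\omega$ form a basis of $3\OO_3$.

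\smallskip\noindent\emph{The groups of index $w$.}
If $U$ is as in Lemma \ref{lem-adm}, then $U$ contains $g$ and $\zeta\gamma$ for some $\zeta\in\mu$. For $D=-3$ we may take $\zeta\in\mu_3$, by passing to the pro-$3$ part of $\zeta\gamma$. So $U$ contains one of the groups
$$U_\zeta=\langle g,\zeta\gamma\rangle,\qquad \zeta\in\mu_4\ \ (D=-4),\qquad \zeta\in\mu_3\ \ (D=-3),$$
and each of these is a complement to $\mu$ in $\cC$. By Lemma \ref{lem-adm}, the conjugacy classes of admissible groups of index $w$ are represented by the eight groups $\langle U_\zeta,c\rangle$, $\langle U_\zeta,ic\rangle$ for $D=-4$, and by the six groups $\langle U_\zeta,\pm c\rangle$ for $D=-3$. Every admissible group of index $m$ is $\mu_{w/m}$ times one of index $w$.

The curve $E^1$ has good reduction outside $\ell$; for $D=-3$ it is isomorphic to $y^2+y=x^3$. By Proposition \ref{prop-key}, the class $\alpha_G$ of a group of index $w$ is therefore represented by $\pm\ell^k$ for some $k$. For $D=-3$ its square root is also unramified at $2$. In both cases $\alpha_G\in S$. Non-conjugate groups give different classes, and $S$ has eight and six elements respectively. Hence the images of the curves $E^d$ with $d\in S$ are exactly the groups of index $w$.

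\smallskip\noindent\emph{Matching the groups with the curves.}
The image $G_d$ of $E^d$ contains a Frobenius element at $p$. The point counts in Table \ref{tab-special} show that this element is $\pi_d$ or $\bar\pi_d$, where $\pi_d$ is the listed element $\zeta\gamma$. So $G_d\cap\cC=\langle g,\pi_d\rangle$, and $G_d$ is generated by this group and a complex conjugation.

For $D=-3$ we have $c_6=-864\cdot16d$, so Lemma \ref{lem-real} gives $\sgn(d)\,c$ for complex conjugation. For $D=-4$ the period lattice is $\Omega\Z[i]$ with $\Omega^{-4}g_2(\Z[i])=-4d$, and $g_2(\Z[i])>0$. Complex conjugation acts as $x\mapsto(\overline\Omega/\Omega)\bar x$. If $d<0$, then $\Omega^4>0$ and this map is $\pm c$. If $d>0$, then $\Omega^4<0$ and it is $\pm ic$. By Lemma \ref{lem-adm}(2) the sign does not affect the conjugacy class. This proves Table \ref{tab-special}.

\smallskip\noindent\emph{The other twists.}
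For $m\mid w$ and $d\in S$, the admissible group $\mu_{w/m}G_d$ has index $m$ and contains the image of $E^d$. Its class in $\Q^\times/\Q^{\times m}$ is therefore $d$. Thus $G_{E^t}$ lies in a conjugate of $\mu_{w/m}G_d$ if and only if $t\in d\,\Q^{\times m}$. Since $G_{E^t}$ is itself one of these groups, it is the one with $m$ largest.

The conjugacy classes of index $m$ thus correspond to the classes of $S$ modulo $m$th powers, and each is attained, for instance by $t=dp^m$. Their total number is $1+4+8=13$ for $D=-4$, and $1+2+3+6=12$ for $D=-3$. \qed

\subsection{The cases $D=-3,-4$ with $\ell\nmid D$}
We prove parts (2) and (3) of Theorem \ref{thm-special}. Let $U$ be as in Lemma \ref{lem-adm}. It contains $\Z_\ell^\times$, and in particular $-1$, so its index in $\cC$ divides $w/2$.

If $D=-4$, then $U$ contains all squares. Hence it contains $i=(1+i)^2/2$, and $U=\cC$.

Let $D=-3$. The group $\cC/\Z_\ell^\times$ is the product of a pro-$\ell$ group and a cyclic group of order $\ell\pm1$ divisible by $3$. So the only possible proper subgroup is $U=\Z_\ell^\times\cC^3$, which is the kernel of the cubic residue symbol $\chi=(\,\cdot\,/\ell)_3$. Whether $\ell$ is split or inert, $\chi(\omega)=\omega^e$. Thus $\mu U=\cC$ if and only if $3\nmid e$. In that case $G=\langle U,c\rangle$ is the only proper admissible group up to conjugacy. By Proposition \ref{prop-key}, it suffices to show that the twist by $t=\ell^{2e}$ has non-maximal image.

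Let $\fp\nmid 3\ell$ be a prime of $K$, with Frobenius element $\sigma$. By Deuring's theorem \cite[II.10.4]{Sil2}, there is a generator $\pi$ of $\fp$ such that $\sigma$ acts as $\pi$ on both $T_3E^1$ and $T_\ell E^1$. We showed in Section \ref{sec-wild} that $G_1\cap\OO_3^\times=1+3\OO_3$, so $\pi\equiv1\bmod3$. For such $\pi$, cubic reciprocity \cite[Ch.~9, Theorem 1]{IR} states that $(\pi/\ell)_3=(\ell/\pi)_3$. Taking $r=\ell^{e/3}$ in \eqref{eq-twist} gives $\rho_{E^t}(\sigma)=(\ell/\pi)_3^{-e}\,\pi$. As $e^2\equiv1\bmod3$, we obtain
$$\chi(\rho_{E^t}(\sigma))=(\ell/\pi)_3^{-e^2}\,(\pi/\ell)_3=1 .$$
By Chebotarev's theorem $G_{E^t}\cap\cC\subseteq U$. Hence $\alpha_G=\ell^{2e}$, which equals $\ell^{-e}$ modulo cubes. \qed

\section{Orders of class number $2$}\label{sec-h2}

Now $F=\Q(a)$ is one of the real quadratic fields in Table \ref{tab-models}, all of which have class number $1$. Since $a$ may be either root of its minimal polynomial, both conjugate $j$-invariants are covered. Let $v_1$ be the real place at which $j(E)=j(\OO)$; it is the place at which $|j(E)|$ is larger. There $A=1$. At the other place $v_2$, the integer $A$ comes from the non-principal form of shape \eqref{eq-forms}. Table \ref{tab-models} lists $A$ and the signs of $c_6$. Lemma \ref{lem-real} converts them into the signs $s=(s_{v_1},s_{v_2})$ of $\alpha_U$ shown in Tables \ref{tab-odd} and \ref{tab-two}.

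\subsection{Odd primes}
The following lemma shows that ramification and signs determine $\alpha_U$.

\begin{lemma}\label{lem-unique}
Let $F$ be a real quadratic field of class number $1$, and let $\ell\equiv3\bmod4$ be prime. Suppose that $\ell$ ramifies in $F$, or that $\ell$ is inert and $F$ has a unit of norm $-1$. If $\beta\in F^\times$ is totally positive and $F(\sqrt\beta)/F$ is unramified at all primes not dividing $\ell$, then $\beta$ is a square.
\end{lemma}

\begin{proof}
Let $\mathfrak q$ be the prime above $\ell$. The extension is at most tamely ramified, so it lies in the ray class field modulo $\mathfrak q$. The Galois group of this field is the quotient of the cyclic group $(\OO_F/\mathfrak q)^\times$ by the image of $\OO_F^\times$. It has odd order, because some unit is a non-square modulo $\mathfrak q$. Indeed, in the ramified case $-1$ is a non-square in $\F_\ell$. In the inert case a unit of norm $-1$ is a non-square in $\F_{\ell^2}$, since its norm is a non-square in $\F_\ell$.
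\end{proof}

Consider a pair $(D,\ell)$ of class number $2$ in the upper part of Table \ref{tab-odd}. The hypothesis of the lemma holds: $\ell$ ramifies in $F$ for $|D|=36,72,99,112,147$, and in the other cases $\ell$ is inert and the unit $u$ of Table \ref{tab-models} has norm $-1$. The discriminant of $E$ is a unit outside $\ell$. By Proposition \ref{prop-local}(1),(2) and Lemma \ref{lem-unique}, $\alpha_U$ is the only class that is unramified outside $\ell$ and has signs $s$.

The listed elements have these signs, so it remains to see that they are unramified outside $\ell$. This is clear for $1$ and $-\ell$. For $(D,\ell)=(-99,11)$, the element $13-4a$ has norm $-11$ and is congruent to $1$ modulo $4$. For $(-112,7)$, the element $2a$ has the same square class as $2a\left(\frac{3+a}2\right)^2=21+8a$, which has norm $-7$ and is congruent to $1$ modulo $4$.

There remain $D=-48,-75,-147$ with $\ell=3$, where $E$ has bad reduction at a prime not dividing $3$. For these, the lower part of Table \ref{tab-odd} gives a root $x_0\in F$ of the $3$-division polynomial, and Proposition \ref{prop-local}(4) gives $\alpha_U$.

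\subsection{The prime $2$}
The orders to be considered have $|D|=32,40,48,64,72,112,232$. In each case $E$ has good reduction outside $2$, and $F$ has class number $1$ and a single prime above $2$. So $\alpha_U$ lies in the group
$$\Sigma=\OO_F[1/2]^\times/\OO_F[1/2]^{\times2},$$
which has order $8$. It is therefore determined by its values under three independent characters of $\Sigma$. We use signs at real places and the residue symbols at the primes of Table \ref{tab-counts}.

\begin{itemize}
\item For $|D|=40,48,72,232$, take the two signs and the symbol at the listed prime. They are independent, because $\Sigma$ contains $-1$, an element of negative norm ($a$, $1+a$, $2+a$, $2+a$ respectively), and the totally positive element $2$, which is a non-residue modulo $11$, $13$, $19$ and $59$.
\item For $|D|=112$, take the sign at $v_1$ and the symbols at the two listed primes. Their values on $-1$, $2$, $3+a$ are $(-,+,+)$, $(+,-,-)$, $(+,+,-)$.
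\item For $|D|=32,64$, take the sign at $v_1$ and the symbols at the two listed primes. Their values on $-1$, $a$, $1+a$ are $(-,+,+)$, $(-,+,-)$, $(-,-,-)$.
\end{itemize}

By Proposition \ref{prop-local}(2),(3), the values of these characters on $\alpha_U$ are the $s_v$ and the $\theta(\pi)$, with $\pi$ as in Table \ref{tab-counts}. For $U=U_g^\pm$ we have
$$\theta(-1)=-1,\qquad \theta(1+\varpi)=\pm1,\qquad \theta(-3)=\begin{cases}1&\text{if } g=5,\\-1&\text{if } g=3.\end{cases}$$
The only other value needed is $\theta(-3+\varpi)=\theta(-3)\theta(1+\varpi)$ for $D=-32$. To see this, note that for $\varpi^2=-8$ the map $x+y\varpi\mapsto(x\bmod8,\ y\bmod2)$ is a homomorphism, and that $\theta$ factors through it by Lemma \ref{lem-units}. Each entry of Table \ref{tab-two} lies in $\Sigma$ and takes the three required values, so it equals $\alpha_U$. This completes the proof of Theorem \ref{thm-main}. \qed

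\begin{example}
Let $D=-40$, so that $a^2=a+1$ and $E$ is $y^2=x^3+(6a-28)x+16a-56$. Here $c_6$ is totally positive, and $A=2$ at $v_2$. So $s=(-,+)$, which leaves $\alpha_U\in\{-a,-2a\}$. At the prime above $11$ where $a\equiv4$, the curve has $14$ points, so $\pi=-(1+\varpi)$. At this prime $-a\equiv7$ is a non-residue and $-2a\equiv3$ is a residue. Hence $\alpha_U=-a$ for $U_3^+$ and $\alpha_U=-2a$ for $U_3^-$.
\end{example}

\begin{remark}
Corollary \ref{cor-count} and Proposition \ref{prop-local} need no hypothesis on the class number of $\OO$ or of $F$. For example, when $D\neq-3,-4$, the number of twists with non-maximal $2$-adic image is $8$ if $32\mid D$, is $4$ if $D\equiv16$ or $-8\bmod32$, and is $0$ otherwise.
\end{remark}

\section{Tables}\label{sec-tables}

In Table \ref{tab-models}, $F=\Q(\sqrt k)$. The element $a$ is a root of $x^2-x-(k-1)/4$ if $k\equiv1\bmod4$, and of $x^2-k$ otherwise. The letter $u$ denotes the following unit.
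$$
{\footnotesize\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccc}
k&2&3&5&6&7&13&17&21&29&33&41&61&89\\\hline
u&1+a&2+a&a&5+2a&8+3a&1+a&3+2a&2+a&2+a&19+8a&27+10a&17+5a&447+106a
\end{array}}
$$
The curves are those of \cite[Table 1]{GLY}, with minimal equations in place of short ones over $\Q$. Their endomorphism rings are confirmed by comparing $c_4^3/\Delta$ with the known singular moduli. The orders with $|D|=20,52,100,148$ are omitted, because $\mathcal U(D,\ell)$ is empty for every $\ell$. The orders with $|D|=3,4$ appear in Table \ref{tab-special}.

To compare with \cite{GLY}, suppose that $\ell$ is odd or $D$ is even, and use the basis $(\varpi,1)$ of $\OO_\ell$. With $\delta=D/4$,
$$x+y\varpi=\begin{pmatrix}x&y\\ \delta y&x\end{pmatrix},\qquad c=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
So $\cN$ is the group $\cN_{\delta,0}(\ell^\infty)$ of that paper, and $c$, $-c$ and $ic$ are its $c_1$, $c_{-1}$ and $c'_{-1}$. The group $U_\square$ is $G^{2,1}_{\delta,0}$, and $U_5^+,U_5^-,U_3^+,U_3^-$ are $G^{2,1}_{\delta,0},\dots,G^{2,4}_{\delta,0}$. The remaining groups are matched in Table \ref{tab-special}. Our results agree with Tables 2--4 of \cite{GLY}, apart from two misprints there. In the last two rows of Table 3 the labels \texttt{s} and \texttt{ns} are interchanged. In Table 4, for $D=-123$ and $\ell=3$, the excluded twists should be $1$ and $-3$.

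\begin{table}[ht]
\caption{Reference curves. The last three columns give the sign of $a$ at $v_1$, the signs of $c_6$ at $(v_1,v_2)$, and the value of $A$ at $v_2$.}\label{tab-models}
\footnotesize\renewcommand{\arraystretch}{1.15}
$\begin{array}{|r|c|l|c|c|c|c|}
\hline
D&k&[a_1,a_2,a_3,a_4,a_6]&\Delta&a&c_6&A\\\hline
-7&1&[1,-1,0,-107,552]&-7^9&&-&\\
-8&1&[0,1,0,-3,1]&2^9&&-&\\
-11&1&[0,-1,1,-7,10]&-11^3&&-&\\
-12&1&[0,0,0,-15,22]&2^8\,3^3&&-&\\
-16&1&[0,0,0,-11,14]&2^9&&-&\\
-19&1&[0,0,1,-38,90]&-19^3&&-&\\
-27&1&[0,0,1,-30,63]&-3^5&&-&\\
-28&1&[1,-1,0,-1822,30393]&7^9&&-&\\
-43&1&[0,0,1,-860,9707]&-43^3&&-&\\
-67&1&[0,0,1,-7370,243528]&-67^3&&-&\\
-163&1&[0,0,1,-2174420,1234136692]&-163^3&&-&\\\hline
-15&5&[1,-1,a,-2a,a]&-3^3u^{-2}&+&(-,+)&3\\
-24&2&[a,1,1,a-3,-a+1]&3^3u^2&-&(-,-)&2\\
-32&2&[a,-a-1,0,2a+2,-3a-5]&-2^3u^9&-&(+,+)&4\\
-35&5&[0,-1,1,-14a+19,21a-36]&-7^3u^{-18}&+&(+,+)&5\\
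-36&3&[a+1,a-1,a,25a-45,72a-127]&-3^4au^{-1}&-&(+,+)&2\\
-40&5&[0,0,0,6a-28,16a-56]&2^9u^{-12}&+&(+,+)&2\\
-48&3&[a+1,-a-1,a+1,4a-13,11a-21]&2^4u^3&-&(+,+)&3\\
-51&17&[0,0,1,-6a-12,14a+19]&-3^3u^{-2}&+&(-,+)&3\\
-60&5&[a,-a-1,a+1,-13a-14,-20a-6]&3^3u^{22}&-&(-,+)&3\\
-64&2&[a,1,0,15a-22,46a-69]&-2^4au^6&-&(+,+)&4\\
-72&6&[a,a+1,a+1,67a-161,458a-1122]&u^{-1}&-&(+,+)&2\\
-75&5&[0,0,1,6a-48,109a-76]&-3^3\,5u^{18}&-&(+,-)&3\\
-88&2&[a,1,1,-193a-453,2233a+4008]&11^3u^{-6}&+&(-,-)&2\\
-91&13&[0,0,1,84a-182,539a-1213]&-7^3u^6&-&(+,-)&7\\
-99&33&[0,-a,1,-435a-1030,-7890a-18717]&-u&+&(+,-)&9\\
-112&7&[1,-1,1,-270a-715,3223a+8527]&u^9&-&(+,-)&4\\
-115&5&[0,0,1,46a-368,2645a-6216]&-23^3u^{-30}&+&(+,+)&5\\
-123&41&[0,0,1,-60a-210,560a+1384]&-3^3u^{-2}&+&(-,+)&3\\
-147&21&[0,-a-1,1,4131a-11618,221331a-618025]&-7^4u^3&-&(+,+)&3\\
-187&17&[0,0,1,1430a-3520,-40898a+104090]&-11^3u^6&-&(-,+)&11\\
-232&29&[0,0,0,7280a-36310,960960a-2492952]&2^9u^6&-&(+,-)&2\\
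-235&5&[0,0,1,4136a-17578,324723a-962572]&-47^3u^{-42}&+&(+,+)&5\\
-267&89&[0,0,1,-1590a-8580,92750a+359875]&-3^3u^{-2}&+&(-,+)&3\\
-403&13&[0,0,1,186930a-427490,58571989a-135261471]&-31^3u^{18}&-&(+,+)&13\\
-427&61&[0,0,1,30030a-137060,5787145a-25355528]&-7^3u^6&-&(+,-)&7\\\hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{The class $\alpha_U$ for odd $\ell$ and $U=U_\square$.}\label{tab-odd}
\small\renewcommand{\arraystretch}{1.25}
$\begin{array}{|l|c|c|}
\hline
(|D|,\ell)&s&\alpha_U\\\hline
(7,7),\ (11,11),\ (19,19),\ (27,3),\ (28,7),\ (43,43),\ (67,67),\ (163,163)&+&1\\\hline
(15,3),\ (24,3),\ (51,3),\ (60,3),\ (88,11),\ (123,3),\ (187,11),\ (267,3)&(+,+)&1\\\hline
(35,7),\ (36,3),\ (72,3),\ (91,7),\ (99,3),&(-,-)&-\ell\\
(115,23),\ (147,7),\ (235,47),\ (403,31),\ (427,7)&&\\\hline
(99,11)&(-,+)&13-4a\\\hline
(112,7)&(-,+)&2a\\\hline
\end{array}$

\medskip
$\begin{array}{|c|c|c|c|}
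\hline
(|D|,\ell)&x_0&4x_0^3+b_2x_0^2+2b_4x_0+b_6&\alpha_U\\\hline
(12,3)&3&16&1\\
(48,3)&5a/3&\tfrac49au^3=2a\left(u(1+a)/3\right)^2&2a\\
(75,3)&-3a-6&(a-3)u^{16}&a-3\\
(147,3)&(64a-125)/3&\tfrac{49}9(a+1)u^4&a+1\\\hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{The classes $\alpha_U$ for $\ell=2$. A blank means that $U\notin\mathcal U(D,2)$. Where one sign is shown, it is $s_{v_1}$.}\label{tab-two}
\small\renewcommand{\arraystretch}{1.15}
$\begin{array}{|r|c|c|c|c|c|}
\hline
D&s&U_5^+&U_5^-&U_3^+&U_3^-\\\hline
-8&+&&&2&1\\
-16&+&2&1&&\\
-32&-&-1&a+1&a&a-2\\
-40&(-,+)&&&-a&-2a\\
-48&(-,-)&-2&-1&&\\
-64&-&-1&a&a-2&a+1\\
-72&(-,+)&&&a+2&a-2\\
-112&-&-2&-1&&\\
-232&(-,-)&&&-1&-2\\\hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Point counts for $\ell=2$. The reduction of $E$ at $\fp$ is isomorphic to $y^2=f(x)$.}\label{tab-counts}
\small\renewcommand{\arraystretch}{1.15}
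$\begin{array}{|r|c|c|l|c|c|}
\hline
D&N\fp&a\bmod\fp&f(x)&\text{points}&\pi\\\hline
-8&3&&x^3+x^2+1&6&-(1+\varpi)\\
-16&5&&x^3-x-1&8&-(1+\varpi)\\
-32&9&&x^3+(1-a)x^2-(1+a)x+1&8&1+\varpi\\
-32&17&6&x^3-6x+8&24&-3+\varpi\\
-40&11&4&x^3-4x+8&14&-(1+\varpi)\\
-48&13&4&x^3+4x+10&16&-(1+\varpi)\\
-64&9&&x^3-x+a&16&-3\\
-64&17&6&x^3-3x+9&16&1+\varpi\\
-72&19&5&x^3-3x+4&18&1+\varpi\\
-112&29&6&x^3+18x+18&32&-(1+\varpi)\\
-112&29&-6&x^3+3x+7&32&-(1+\varpi)\\
-232&59&21&x^3-14x+11&62&-(1+\varpi)\\\hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{The groups $G_d$ of Theorem \ref{thm-special}(1). The last column gives the name of $G_d\cap\cC$ in \cite{GLY}.}\label{tab-special}
\small\renewcommand{\arraystretch}{1.2}
$\begin{array}{|c|l|c|c|c|c|c|}
\hline
(D,\ell)&G_d&d&p&\#E^d(\F_p)&\pi_d&\text{name}\\\hline
(-4,2)&\langle5,\pi_d,ic\rangle\text{ if } d>0&1,\ -4&5&4&1+2i&G^{4,1}\\
&\langle5,\pi_d,c\rangle\text{ if } d<0&4,\ -1&5&8&-1-2i&G^{4,2}\\
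&&2,\ -8&5&2&2-i&G^{4,3}\\
&&8,\ -2&5&10&-2+i&G^{4,4}\\\hline
(-3,3)&\langle4,\pi_d,\sgn(d)\,c\rangle&1,\ -27&7&9&1+3\omega&G^{6,1}\\
&&81,\ -3&7&12&\omega(1+3\omega)&G^{6,2}\\
&&9,\ -243&7&3&\omega^2(1+3\omega)&G^{6,3}\\\hline
\end{array}$
\end{table}

\clearpage

\end{document}
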